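# Stripe-nematic transition in the J₁-J₂ square lattice Ising model in an external field: exact low temperature scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The J₁-J₂ Ising model on the square lattice is studied close to its saturation field $h_c$, for every $\kappa=J_2/|J_1|>1/2$. The Cluster Variation Method predicts a first order transition from stripes to an Ising-nematic phase, and simulations have left its order undecided. We prove that at low temperature both phases occur within a distance of order $Te^{-2|J_1|/T}$ from $h_c$. In this window the magnetization and the positional and orientational order parameters converge uniformly, as $T\to0$, to scaling functions independent of $\kappa$. These functions are given by the ground state of a chain of hard bosons, and we prove that they are continuous. Any jump at the stripe-nematic transition therefore tends to zero with the temperature.

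## I. Introduction

A striped system can melt in two steps. It may first lose its periodicity while keeping a preferred direction, and become isotropic only later. The intermediate state is called nematic. Its detection in a microscopic model is difficult, and so is the characterization of the transitions that bound it.

The square lattice Ising model with ferromagnetic nearest-neighbor coupling $J_1<0$ and antiferromagnetic next-nearest-neighbor coupling $J_2>0$ is a natural testing ground. Its ground state is striped for $\kappa=J_2/|J_1|>1/2$. At zero field numerical work finds a single transition, whose character depends on $\kappa$ [1,2].

In a field, Guerrero, Stariolo and Almarza [3] found a nematic phase using the Cluster Variation Method (CVM) and Monte Carlo simulations for $\kappa=0.6$ and $1$. The CVM gave a discontinuous stripe-nematic transition, as did a later calculation of the structure factor [4]. The simulations could not test this prediction.

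Orientational order without full positional order has been proved for interacting dimers [5–7], long rods [8] and $2\times2$ squares [9]. Those results describe the interior of a phase and do not reach its boundary. Continuity of the transition has been proved for planar random-cluster models with $1\le q\le4$ [10,11], using the FKG inequality and invariance under rotations by $\pi/2$. The J₁-J₂ model does not satisfy the FKG condition, and the rotation symmetry is broken on both sides of the stripe-nematic transition.

In this work we determine the order parameters across this transition in the limit $T\to0$. They are those of the hard boson (or PXP) chain of Refs. [12,13]. This chain has no known exact solution, and the continuity of its transition was known from numerical work. We prove it here. We also prove that its order, whenever present, survives the frustrating terms of the J₁-J₂ model.

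Several ideas are borrowed. The orientation labels of Sec. VI A are adapted from Hadas and Peled [9]. Section VI C uses disagreement percolation in the manner of Refs. [7,9]. The comparison of strips of different widths and the use of alternating crossings follow Duminil-Copin and Tassion [11], and symmetric domains were used by Beffara and Duminil-Copin [14]. The main new step is a lower bound on the surface tension that needs no relation between the two lattice directions.

## II. The chessboard method

We first recall the tools used below [15]. Consider an $N\times N$ torus on which the weight of a configuration is a product over plaquettes of a nonnegative function, invariant under horizontal and vertical reflections. The size $N$ runs through the factorials, so that all tilings fit. The limit $N\to\infty$ is always taken first.

Tile the torus with rectangular blocks that share their boundary sites. For an event $E$ in one block, let $\bar E$ be the event that its reflected copy occurs in every block, and set
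$$z(E)=P(\bar E)^{1/\#\text{blocks}} .$$
Reflection positivity implies that $z$ is subadditive, and that events $E_i$ in distinct blocks satisfy the chessboard estimate
$$P\Big(\bigcap_iE_i\Big)\le\prod_i z(E_i).\tag{1}$$

Now divide the system into cells, each of which is good or bad. The *square* of a cell is the $3\times3$ array of cells centered on it, and its *annulus* consists of the eight outer cells. Bad cells are *$\delta$-rare* if any $j$ given cells are all bad with probability at most $\delta^j$. The union of two $\delta$-rare families is $2\sqrt\delta$-rare.

Suppose that every bad cell has in its square a block where one of $u$ specified events with $z\le\zeta$ occurs, and that these blocks belong to $v$ tilings. A block lies in at most nine squares, so Eq. (1) gives rarity with
$$\delta=u\,\zeta^{1/(9v)}.\tag{2}$$

For small $\delta$ the Peierls argument shows that two given cells are joined by a chain of good cells with probability at least $1-C\delta$. In infinite volume the same bound holds for a connection to infinity, and every bounded set is almost surely surrounded by a circuit of good cells.

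## III. J₁-J₂ Ising model near the saturation field

The Hamiltonian is
$$\mathcal H=J_1\sum_{\langle uv\rangle}S_uS_v+J_2\sum_{\langle\langle uv\rangle\rangle}S_uS_v-h\sum_vS_v ,$$
with $S_v=\pm1$, $J_1<0$ and $\kappa>1/2$ fixed. We set $k_B=1$ and define $\epsilon$ and $b$ by
$$\epsilon=e^{-2|J_1|/T},\qquad h=h_c+\tfrac12\,b\,T\epsilon,\qquad h_c=2(J_1+2J_2).\tag{3}$$

Regard a down spin as a particle, $n_v=(1-S_v)/2$. Share each nearest-neighbor bond between two plaquettes and each field term among four. A plaquette with $j$ particles then has weight $e^{-b\epsilon j/4}$ times the following factor.

| empty | one particle | adjacent pair | diagonal pair | three particles | full |
|---|---|---|---|---|---|
| $1$ | $\epsilon^{1/2}$ | $1$ | $\epsilon^{1+2\kappa}$ | $\epsilon^{2\kappa-1/2}$ | $\epsilon^{4\kappa-2}$ |

We divide all these weights by $\max(1,e^{-b\epsilon/2})$. Plaquettes that are neither empty nor an adjacent pair are called *special*. For bounded $b$ and small $T$:

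- every weight is at most $1$;
- special plaquettes weigh at most $q=2\max(\epsilon^{1/2},\epsilon^{4\kappa-2})$, and $q\to0$;
- special plaquettes that are not full weigh at most $2\epsilon^{1/2}$.

If the odd columns are kept empty, the even ones are independent Ising chains. Before the normalization their leading eigenvalue is $1+\frac\epsilon2(\sqrt{4+b^2}-b)+O(\epsilon^2)$. Hence
$$Z\ge e^{\gamma\epsilon N^2},\qquad \gamma=\tfrac18\big(\sqrt{4+b^2}-|b|\big)>0.\tag{4}$$

A *defect* is a plaquette with particles in both of its columns. The model conditioned to have no defects is a gas of vertical rods that cannot touch. We call it the *rod gas*. It also satisfies Eqs. (1) and (4).

On a fixed number of columns the transfer matrix of the rod gas is proportional to $1-\epsilon\hat H+O(\epsilon^2)$, where
$$\hat H=\sum_x\big(b\,n_x-d_x-d_x^\dagger\big),\qquad n_x=d_x^\dagger d_x\le1,\qquad n_xn_{x+1}=0.\tag{5}$$
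This is the hard boson chain [12,13]. By the Perron-Frobenius theorem it has a unique ground state on the sites $-2r,\dots,2r$. Let
$$\rho_0(b)=\lim_{r\to\infty}\langle n_0\rangle_r,\qquad \rho_1(b)=\lim_{r\to\infty}\langle n_1\rangle_r,\qquad \Delta=\rho_0-\rho_1,\qquad\rho=\rho_0+\rho_1 .$$
The limits exist, and $\Delta\ge0$, by the monotonicity described in Sec. V A.

## IV. Results in an external field

We use the observables of Ref. [3]. With a bar denoting the average over sites $v=(x,y)$, they are
$$m=\overline{S_v},\qquad O_T^2=\big(\overline{(-1)^xS_v}\big)^2+\big(\overline{(-1)^yS_v}\big)^2,\qquad O_o=\tfrac12\big(\overline{S_vS_{v+\hat x}}-\overline{S_vS_{v+\hat y}}\big).$$
Let $M_F$, $M_S$ and $Q$ be any limit points, as $N\to\infty$, of $\langle m\rangle$, $\langle O_T\rangle$ and $\langle|O_o|\rangle$.

**Theorem 1.** *The functions $\Delta$ and $\rho$ are continuous on $\mathbb R$, and $\rho>0$. For every $\kappa>1/2$ and $B<\infty$,*
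$$\lim_{T\to0}\ \sup_{|b|\le B}\ \limsup_{N\to\infty}\Big\langle\,\big|O_T-\Delta(b)\big|+\big||O_o|-\rho(b)\big|+\big|m-1+\rho(b)\big|\,\Big\rangle=0 .\tag{6}$$
*In particular $M_S\to\Delta$, $Q\to\rho$ and $M_F\to1-\rho$, uniformly for bounded $b$.*

**Theorem 2.** *There is a number $b_0$, independent of $\kappa$, such that for every $B\ge b_0$ and all sufficiently small $T$ the following hold.*

*(i) For $-B\le b\le-b_0$ there is stripe order, with $M_S\ge1/2$.*

*(ii) For $b_0\le b\le B$ the system is nematic. Every infinite volume limit of the torus measures is the equal mixture of two translation invariant extremal Gibbs states related by a rotation, and $M_S=0<Q$.*

Theorem 2 places the stripe-nematic transition in the window (3). Theorem 1 holds throughout the window, including at the transition. Since the convergence is uniform and the limits are continuous, *the largest jump of $M_S$, $Q$ or $M_F$ in the window tends to zero as $T\to0$.*

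The following comparison is not part of the proof. Numerically, the chain (5) orders at $b\simeq-1.308$ [12,13], which corresponds to
$$h\simeq h_c-0.654\,T\,e^{-2|J_1|/T}.$$
For $\kappa=0.6$ and $T/|J_1|=0.5$ this gives $h/|J_1|=0.394$. The simulations of Ref. [3] show stripes at $|h/J_1|=0.390$ and a nematic state at $0.397$. For $T/|J_1|=0.67$ the formula gives $0.378$, while the CVM value is $0.382$ [4].

In the proofs we fix a sequence $(T_k,b_k)\to(0,b)$ and pass to subsequences when convenient. Estimates are meant for large $k$. Constants $c,C$ may depend on $b$ and $\kappa$, but not on $k$.

## V. Stripe order in the rod gas

### A. Monotonicity and rescaling

Give each site the *color* $\sigma_v=(-1)^x(2n_v-1)$, so that the two vertical stripe ground states are monochromatic. We measure horizontal lengths in units of two columns and vertical lengths in units of $\nu$ rows. Here $\epsilon\nu\to1$, and $\nu$ is a multiple of an even integer $D$ fixed in Sec. VI A. The rod gas has the following properties.

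(a) *Monotonicity.* Absence of defects means that $\sigma_u\le\sigma_v$ whenever $u$ and $v$ share a plaquette, with $u$ in an even column and $v$ in an odd one. The remaining weights are fields and ferromagnetic vertical bonds. The FKG lattice condition therefore holds, so increasing events are positively correlated and the measure in any region increases with the boundary colors [16]. Arbitrary boundary colors are allowed if constraints between boundary sites are ignored, because the region can always be left empty.

(b) *Planarity.* No plaquette is colored like a checkerboard. Thus diagonal steps do not change monochromatic connectivity, and a rectangle has a $+$ crossing in one direction exactly when it has no $-$ crossing in the other. A nearest-neighbor circuit shields its interior from its exterior.

(c) *Symmetries.* Translations by whole units and reflections in lines of sites preserve the colored model. So do all horizontal mirror lines of the lattice. A shift by one column exchanges the colors.

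(d) *Finite energy.* A unit square has color $s$ throughout with probability at least $c>0$, given any colors on the boundary of the concentric square of side $3$. By (a) the worst boundary condition is $-s$. For that condition the probability has a positive limit, since the transfer matrix over one unit tends to a multiple of $e^{-\hat H}$, whose entries are all positive. Fixing further sites to $s$ preserves the bound. In particular $\rho>0$.

(e) *Averages.* Set $a_v^+=2\rho_0-1$ on even columns and $a_v^+=1-2\rho_1$ on odd columns, and let $a^-_v=a^+_v-2\Delta$. Take a rectangle with both sides at least $R$. Let $X$ be the average of $\sigma_v-a_v^+$ over one of its central lines, or over its columns of one parity. There are numbers $\eta_R\to0$ such that
$$\langle\max(X,0)\rangle\le\eta_R\quad\text{for any boundary condition},\qquad\langle|X|\rangle\le\eta_R\quad\text{for }+\text{ boundary condition}.\tag{7}$$
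The region may be any one that contains the interior of the rectangle and lies in a fixed bounded set. The corresponding statements hold for the color $-$.

To prove (7), consider the mean color at the center of a $+$ rectangle. It tends to $a_v^+$ when we let first $k$, then the height and then the width diverge, and it decreases with both dimensions.

Cover all but a vanishing fraction of the averaging set with squares of side about $\sqrt R$, and fix their boundaries to $+$. This increases $X$ and makes the squares independent. The resulting mean and variance vanish as $R\to\infty$, which gives the first bound. For $+$ boundary condition, comparison with an infinite vertical strip gives $\liminf_k\langle X\rangle\ge0$. The second bound follows after enlarging $\eta_R$.

### B. Crossings of a band

The rest of this section applies to each lattice direction separately. We draw strips horizontally and call $x$ the coordinate along them. A *band* is a strip contained in a wider one. A *crossing* of a band is a monochromatic nearest-neighbor path between its two boundary lines that meets them only at its ends.

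A *quad* is the interior of a simple lattice circuit with two disjoint marked arcs. It is *$s$-good* if, with color $s$ on the marked arcs and $-s$ on the rest of the circuit, an $s$ path in the quad joins the marked arcs with probability at least $1/2$. Diagonal steps are allowed in this path.

Suppose that the reflection in a line of sites maps a quad to itself and exchanges its marked arcs with the two complementary arcs. Then it is good for at least one color. Indeed, if it is not $+$-good, a $-$ path joins the complementary arcs with probability above $1/2$. Changing the four endpoints of the arcs to $-$ only increases this probability, and reflection shows that the quad is $-$-good.

**Lemma 1.** *Condition on two disjoint $+$ crossings $\Gamma_1,\Gamma_2$ of a band, ordered from left to right, and on all colors outside the corridor between them. Suppose the band contains a quad, good for some color, with one marked arc on or to the left of $\Gamma_1$ and the other on or to the right of $\Gamma_2$. Then the corridor contains crossings of colors $-,+,-$, in this order, with probability at most $1/2$.*

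*Proof.* Suppose first that the quad is $+$-good, and let $U$ be its intersection with the corridor. A boundary site of $U$ lies either on $\Gamma_1\cup\Gamma_2$, where the actual color is $+$, or on an unmarked arc, where the boundary color of the quad is $-$. By (a), the actual law in $U$ dominates the one induced by the quad. A path joining the marked arcs must traverse $U$ from $\Gamma_1$ to $\Gamma_2$. Thus a $+$ path blocks every $-$ crossing with probability at least $1/2$.

If the quad is $-$-good, condition also on the leftmost and rightmost $-$ crossings of the corridor and on the colors outside the region between them. If they are disjoint, the same comparison blocks the middle $+$ crossing with probability at least $1/2$. Otherwise there is no such crossing. ∎

Consider a rectangle of length $L$ and width $W$, with the two ends of length $W$ marked. Let $L(W)$ be the smallest integer $L\ge1$ for which it is good for neither color.

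By (a) and (d), the ends are joined with probability at most $(1-c^W)^{\lfloor L/3\rfloor}$ and at least $1-(1-c^L)^{\lfloor W/3\rfloor}$. Therefore
$$L(W)\le C^W,\qquad L(W)\to\infty\quad(W\to\infty).\tag{8}$$
Passing to a subsequence, we may assume that each $L(W)$ is eventually independent of $k$.

**Lemma 2.** *Consider a cylinder of circumference $\ell$ whose two boundary lines are each monochromatic. Take a band of large width $W$, with boundaries at integer positions and at distance at least $1$ from these lines. For large $\ell$ there is a color whose probability of forming a circuit around the cylinder within the band is at least $e^{-C\ell/L(W)}$.*

*Proof.* Let $u=\lfloor(L(W)-1)/21\rfloor$. Measure $x$ in multiples of $u$, and let $I_j=[j,j+1]$ on the lower line of the band. We work in any limit of the cylinder measures as $\ell\to\infty$. By (d), clusters within the band have exponential tails uniformly in $\ell$, so the relevant probabilities converge.

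We claim that, for some color, $I_0$ emits no crossing of that color with probability at least $10^{-10}$. The FKG inequality, applied to $\lceil\ell/u\rceil$ segments, and property (b) then give the lemma.

Assume the claim fails for both colors. A $+$ crossing from $I_0$ does at least one of the following:

1. it ends at $x\ge2$, or it ends at $x\le-1$;
2. it stays in $[-8,9]$;
3. it ends in $[-1,2]$ and reaches $x=9$, or it ends in $[-1,2]$ and reaches $x=-8$.

These possibilities define five increasing events. By FKG one of them has probability above $0.99$, and so do its translates and mirror images.

In case 1 there are, with positive probability, a $+$ crossing from $I_0$ ending at $x\ge2$, a $-$ crossing from $I_1$, and a $+$ crossing from $I_2$ ending at $x\le1$. This contradicts planarity.

In case 2, with probability above $0.9$, the segments $I_0,\dots,I_4$ emit crossings of colors $+,-,+,-,+$ within $[-8,13]$. Condition on the leftmost and rightmost $+$ crossings in this interval. They lie in a rectangle of length $L(W)-1$, which is good for some color. Lemma 1 gives a contradiction.

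In case 3, with probability above $0.9$, the segments $I_{-2},\dots,I_4$ emit crossings of alternating colors with two further properties. The $+$ crossing from $I_{-2}$ reaches $x=7$, and those from $I_0,I_2,I_4$ end in $[-1,6]$. Let $\Gamma_1,\Gamma_2$ be the leftmost and rightmost $+$ crossings from $[0,5]$ to $[-1,6]$. Then $\Gamma_1$ reaches the axis $x=7$, while both ends of $\Gamma_2$ lie to its left. We construct a symmetric quad from these two paths. Primes denote reflection in the axis.

Let $v$ be the first point of $\Gamma_1$ on the axis. Since $\Gamma_2$ separates $v$ from $x=+\infty$, it contains an excursion $\Pi$ to the right of the axis whose endpoints lie on opposite sides of $v$. The circuit $\Pi\cup\Pi'$ surrounds $v$, so $\Gamma_1$ meets $\Pi'$ before reaching $v$. Let $w$ be the last such meeting.

Let $\alpha$ be the part of $\Gamma_1$ from $w$ to $v$, and let $\beta$ be the part of $\Pi$ from $w'$ to one of its endpoints. The arcs $\alpha,\alpha',\beta,\beta'$ bound a symmetric quad, with marked arcs $\alpha\subset\Gamma_1$ and $\beta\subset\Gamma_2$. It is good for some color, and Lemma 1 again gives a contradiction. ∎

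### C. Surface tension

Let $Z_W^{st}$ and $P_W^{st}$ be the partition function and the measure on a cylinder of circumference $\ell$, with color $s$ at height $0$ and color $t$ at height $W$. Define
$$r_\ell(W)=\frac{Z_W^{+-}Z_W^{-+}}{Z_W^{++}Z_W^{--}},\qquad \tau(W)=\lim_{k\to\infty}\min\Big\{1,\ \liminf_{\ell\to\infty}\frac{-\ln r_\ell(W)}{\ell}\Big\}.$$
The limit in $k$ exists for all integers $W$ along a subsequence. From now until the end of this section we assume $\Delta(b)>0$. We derive two inequalities for $\tau$ and then eliminate $L(W)$ between them.

*First inequality.* We claim that
$$\tau(W)L(W)\to\infty\qquad(W\to\infty).\tag{9}$$

Let $\psi_s(\xi)$ be the weight of a half cylinder with boundary color $s$ and configuration $\xi$ on the central line. By reflection, $Z^{st}_W=\sum_\xi\psi_s(\xi)\psi_t(\xi)$. For any event $A$ on the central line, the Cauchy-Schwarz inequality therefore gives
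$$r_\ell(W)^{1/2}=\sum_\xi\sqrt{P_W^{++}(\xi)P_W^{--}(\xi)}\le P_W^{++}(A)^{1/2}+P_W^{--}(A^c)^{1/2}.\tag{10}$$

Place $j=\lfloor\ell/3L(W)\rfloor$ nonoverlapping triples of consecutive slabs along the cylinder, each slab having length $L(W)$. Let $E_i$ be the event that $\sigma_v-(a_v^++a_v^-)/2$ has nonpositive average on the central line of the middle slab of triple $i$.

Under $P^{++}_W$, each outer slab contains a $+$ crossing with conditional probability at least $1/2$, whatever the colors outside it. This follows from the definition of $L(W)$, together with (a) and (b). Requiring both crossings thus costs at most a factor $4$.

Between the outermost crossings of the triple the boundary condition is $+$. There Eq. (7) bounds the probability of $E_i$ by $\delta_W=\eta_{\min(W,L(W))}/\Delta$, which tends to zero. Hence $E_i$ has probability at most $4\delta_W$, given everything outside its triple. The same holds for $E_i^c$ under $P^{--}_W$.

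Let $A$ be the event that at least half of the $E_i$ occur. Both probabilities on the right of Eq. (10) are at most $2^j(4\delta_W)^{j/2}$. Thus $r_\ell(W)\le4(16\delta_W)^{j/2}$, which with Eq. (8) proves (9).

*Second inequality.* Let $\mathcal C_s$ be the event that a circuit of color $s$ winds around the cylinder at heights in $(0,W]$. For $\tilde W\ge W$, the partition function restricted to this event satisfies
$$Z_{\tilde W}^{-s,t}(\mathcal C_s)\le\frac{Z_W^{-s,s}}{Z_W^{s,s}}\;Z_{\tilde W}^{s,t}.\tag{11}$$

To see this, fix the highest such circuit $\Gamma$ and all colors above it. Let $Z_\Gamma^{\pm s}$ be the weight of the part below $\Gamma$ when the lower boundary has color $\pm s$. In the cylinder of width $W$, the event that all sites on and above $\Gamma$ have color $s$ is no more likely under $P_W^{-s,s}$ than under $P_W^{s,s}$. This says that $Z_\Gamma^{-s}/Z_\Gamma^{s}\le Z_W^{-s,s}/Z_W^{s,s}$. Summing over $\Gamma$ and the colors above it gives (11).

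Two consequences are
$$P_W^{++}(\mathcal C_-)\le r_\ell(W),\qquad r_\ell(\tilde W)\,P_{\tilde W}^{-+}(\mathcal C_+)\,P_{\tilde W}^{+-}(\mathcal C_-)\le r_\ell(W).\tag{12}$$

Take $\tilde W=W+d$ with $d\ge1$, and suppose that $W'=W-d-1$ is large. By (a), $P_{\tilde W}^{-s,s}(\mathcal C_s)$ can only decrease if the upper boundary is moved to $W+d+\frac12$. By (c), this wider cylinder has a symmetry that exchanges both its boundary lines and the colors. The symmetry maps the band $[d+1,W]$ to $[d+\frac12,W-\frac12]$.

Apply Lemma 2 to the first band. Whichever color it provides, we obtain $P_{\tilde W}^{-s,s}(\mathcal C_s)\ge e^{-C\ell/L(W')}$. Equation (12) now gives
$$\tau(2W-W'-1)\ge\tau(W)-C/L(W'),\qquad W'\le W-2.\tag{13}$$

*Iteration.* By Eqs. (8) and (9), $\tau(W)\ge C_1^{-W}$ for some $C_1\ge2$ and all large $W$. There are therefore arbitrarily large $W_0$ with $\tau(W_0+2)\ge g\,\tau(W_0)$, where $g=C_1^{-3}$. By Eq. (9), we can choose one so large that the last term of (13) is at most $g\,\tau(W')/20$ for all $W'\ge W_0$. Set
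$$W_1=W_0,\qquad W_2=W_0+2,\qquad W_{j+1}=2W_j-W_{j-2}-1\quad(j\ge2).$$
Then $\tau(W_{j+1})\ge\tau(W_j)-g\,\tau(W_{j-2})/20$.

It follows by induction that $\tau(W_{j+1})\ge0.9\,\tau(W_j)$ for $j\ge2$, because the preceding steps give $\tau(W_{j-2})\le\tau(W_j)/(0.81g)$. The numbers $W_{j+1}-W_j-1$, for $j\ge2$, are the Fibonacci numbers. Thus $W_j$ grows like $\varphi^j$, where $\varphi$ is the golden ratio, and $W_{j+1}\le2W_j$. Since $0.9>\varphi^{-1/4}$,
$$\tau(W_j)\ge W_j^{-1/4}\quad\text{for large }j.\tag{14}$$

### D. Cost of a domain wall

**Lemma 3.** *Suppose $\Delta(b)>0$. Let $E$ be the event that both colors cross an $R\times3R$ block in its short direction. For either orientation of the block, the rod gas satisfies $z(E)\le e^{-\sqrt R}$ if first $R$ and then $k$ are large.*

*Proof.* Specify the unit segments containing the four endpoints of the two paths. There are at most $(3R)^4$ choices. After reflection, the paths in successive blocks of a row of width $3R$ end in common unit segments.

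Divide the rows into groups of six. In each group keep only the requirement of $+$ paths in the first and fifth rows and of $-$ paths in the third. Condition outside the unit neighborhood of one of these rows. By FKG and (d), we may also require its $\ell/R$ common segments to have the color of its paths, at the cost of a factor $c^{-\ell/R}$. Do this for each retained row. Each of them now contains a winding circuit.

Condition on the outermost $+$ circuits in the first and fifth rows, and on everything outside the region between them. By (a) and Eq. (12), the $-$ circuit has probability at most $r_\ell(W)$ for any $W\ge15R$. A group has $6\ell/R$ blocks. Choosing $W=W_j\in[15R,30R]$ and using Eq. (14), we find
$$\limsup_k\,\limsup_N\ z(E)\le(3R)^4c^{-1/2}\exp\big[-R\,(30R)^{-1/4}/6\big].$$
This is smaller than $e^{-\sqrt R}$ for large $R$. ∎

## VI. From the rod gas to the J₁-J₂ model

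### A. Orientational order

In this subsection lengths are in lattice spacings. A *vertical run* is a maximal vertical sequence of plaquettes, each occupied by exactly a vertical pair. Horizontal runs are defined in the same way. Runs of different directions cannot cross. A run either ends at special plaquettes or winds around the torus.

Let $\chi(r)=1$ for $r\le\lambda$ and $\chi(r)=e^{-r/\lambda}$ for $r>\lambda$, so that $\sum_{r\ge1}\chi(r)\le2\lambda$. Let $Z_\chi$ be the partition function with an extra factor $\chi(r)$ for each run of length $r$.

**Lemma 4.** *There is an absolute constant $C_0$ such that, if $q$ and $\epsilon\lambda$ are small,*
$$\ln Z_\chi\le C_0\,\epsilon\,(\epsilon\lambda+\sqrt q)\,N^2+O(N).$$

*Proof.* A *junction* is a connected component of special plaquettes, two plaquettes being connected if they share a site.

A junction has at least two plaquettes. Indeed, a special plaquette contains a particle whose two nearest neighbors in the plaquette have equal occupation. If the other three plaquettes around this particle were adjacent pairs, the occupation would change exactly three times on going around its four neighbors, which is impossible.

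In a junction that does not wind, the rightmost plaquette of the top row is not full. If it were, the plaquettes above it and to its right would be adjacent pairs, and the remaining plaquette at its upper right corner would be special. The same argument applies to the leftmost plaquette of the bottom row.

A junction of $j$ plaquettes therefore weighs at most $4\epsilon q^{(j-2)/2}$. For winding junctions, which have $j\ge N$, this follows from the bound $q^j$ when $N$ is large. At most $C^j$ junctions of size $j$, with their occupations, contain a given plaquette.

The junctions and the winding runs determine the configuration up to a global spin flip. Group the junctions into components connected by runs. Then $Z_\chi$ is at most $2\cdot4^N$ times the exponential of the total weight of all possible components.

Components consisting of one junction with $j\ge3$ contribute at most $C\epsilon\sqrt q$ per site. A component consisting of one junction with $j=2$ contains a run of length at least $N-2$, and so obeys the same bound for large $N$.

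For the other components, choose a spanning tree. A junction has at most $4j$ sides from which a run can leave. The weight $F_i$ of trees of depth at most $i$, with root junction containing a given plaquette, satisfies
$$F_{i+1}\le\sum_{j\ge2}4\epsilon\,C^jq^{(j-2)/2}\,(1+2\lambda F_i)^{4j},\qquad F_{-1}=0 .$$
By induction $F_i\le C'\epsilon$, provided $2\lambda C'\epsilon\le1$. For trees with at least two junctions the last factor is replaced by $(1+2\lambda F_i)^{4j}-1$. They contribute $O(\epsilon^2\lambda)$ per site. ∎

Let $p$ be a large integer and set $K=p^2$, $D=2p^3$ and $a_*=\nu/D$. For $1\le a\le a_*$, an *$a$-block* is a $K\times K$ array of rectangles of width $a$ and height $a_*$. Its *core* is what remains when the outer layer of rectangles is removed.

The block has the *vertical label* if a vertical run traverses its full height and meets the core. The *horizontal label* is defined in the same way. Blocks that coincide, or differ by a shift of one rectangle, cannot have opposite labels, since the runs would cross.

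Take $\lambda=2Ka_*$, so that $\epsilon\lambda\to1/p$. If every block of a tiling is unlabelled, runs longer than $\lambda$ avoid the cores, and their total length is at most $4N^2/K$. Equation (4) and Lemma 4 bound the probability of this event by
$$\exp\Big\{N^2\Big[-\gamma\epsilon+\frac4{K\lambda}+C_0\epsilon(\epsilon\lambda+\sqrt q)\Big]+O(N)\Big\}.$$
For large $p$ the square bracket is below $-\gamma\epsilon/2$. A block has area $K^2aa_*$, and $\epsilon K^2a_*\to p/2$. We can therefore fix $p$ so that
$$z(\text{unlabelled }a\text{-block})\le e^{-a}.\tag{15}$$

Let $\pi_a$ be the probability of the vertical label. Square blocks have $\pi_{a_*}\ge(1-e^{-a_*})/2$ by rotation symmetry. If $a\le\tilde a\le2a$, a vertical label on an $\tilde a$-block gives a vertical label to one of $K+1$ successive shifts of an $a$-block. If all these shifts are labelled, all are vertical. Hence $\pi_a\ge\pi_{\tilde a}-(K+1)e^{-a}$, and iteration gives
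$$\pi_a\ge\tfrac12-Ce^{-a}.\tag{16}$$

**Lemma 5.** *For fixed $a$, the event that an $a$-block has the vertical label and contains a defect has $z\le C(a)\sqrt\epsilon$.*

*Proof.* Specify the column of the run. Its reflected copies divide each horizontal layer of blocks into compartments of width at most $2Ka$ and height at most $\nu$. The boundary columns of a compartment are constant. There is one compartment per block, and at least half of them contain a defect.

Fix the bottom row of a compartment and sum over the following rows. A step that changes the row has weight at most $4\epsilon$, because each end of an interval of changed sites produces a plaquette with an odd number of particles. Histories with $i$ changes therefore weigh at most $(C\epsilon\nu)^i/i!$, and the total is at most $C(a)$.

A defect can arise in two ways. A diagonal pair supplies an extra factor at most $\epsilon^2$. Otherwise some row has two adjacent particles, and each repetition of that row costs a factor $q$. Summing over its duration then replaces $\nu^i/i!$ by at most $2(i+1)\nu^{i-1}/(i-1)!$ when $i\ge1$. When $i=0$ the weight is at most $q^{Ka_*}\le\epsilon$. A compartment with a defect thus weighs at most $C(a)\epsilon$.

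Summing layer by layer gives $Z(\bar E)\le2^N[C(a)\sqrt\epsilon]^{\#\text{blocks}}$. Since $Z\ge1$, the lemma follows. ∎

### B. Scaling functions

We now prove Theorem 1. Use cells of $R\times R$ rescaled units, with $R$ a multiple of $K$, and take $a=R/K$. Below, $o(1)$ denotes a quantity that vanishes when $N$, $k$ and $R$ diverge in this order.

Consider all the $a$-blocks in the square of a cell that are aligned with the grid of $a\times a_*$ rectangles. The cell is *regular* if all of them are labelled and none with the vertical label contains a defect. The labels then agree, so a regular cell is either vertical or horizontal. Adjacent regular cells have the same orientation. The square of a vertical cell has no defects.

There are $O(R)$ such blocks in a square, and they belong to $K^2$ tilings. By Eqs. (2) and (15) and Lemma 5, irregular cells are $o(1)$-rare.

If $\Delta(b)=0$, call all regular cells good. If $\Delta(b)>0$, require in addition that the annulus of a vertical cell contain a monochromatic circuit surrounding the cell. The color of the outermost circuit is the color of the cell. Circuits of adjacent cells intersect, so adjacent good vertical cells have the same color.

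If there is no circuit, one of the four $R\times3R$ rectangles of the annulus has no monochromatic path in its long direction. By (b), both colors cross it in the short direction. When this event, together with the absence of defects, is reflected over the torus, only rod gas configurations remain. The full partition function exceeds that of the rod gas, so Lemma 3 applies to the full model. Bad cells are therefore $o(1)$-rare in both cases.

Let $\mathcal V$ be the event that the cell at the origin is good and vertical. Equation (16) gives $P(\mathcal V)\ge\frac12-o(1)$. By the Peierls argument, on $\mathcal V$ any other given cell is good and vertical, and has the same color when colors are defined, except with probability $o(1)$.

Given that the square of a cell has no defects, the law inside it is that of the rod gas.

- If $\Delta=0$, then $a^+=a^-$. The first bound in (7) and its counterpart for $-$ show that the densities on the even and odd columns of the cell are both $\rho_0+o(1)$ in probability.
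- If $\Delta>0$, condition on the outermost circuit. The second bound in (7) shows that these densities are $(\rho_0,\rho_1)+o(1)$ or $(\rho_1,\rho_0)+o(1)$, according to the color.

Averaging over cells, the same holds on $\mathcal V$ for the densities of the whole torus, and the density of defects is $o(1)$. Equation (1), applied to single plaquettes, bounds the mean density of plaquettes with one particle by $C\sqrt\epsilon$.

Thus a fraction $o(1)$ of the vertical bonds and a fraction $\rho+o(1)$ of the horizontal bonds join opposite spins. On $\mathcal V$, except with probability $o(1)$,
$$O_T=\Delta(b)+o(1),\qquad O_o=-\rho(b)+o(1),\qquad m=1-\rho(b)+o(1).\tag{17}$$
On the rotated event the same relations hold with the opposite sign of $O_o$. Since $\rho>0$, the two events overlap with probability $o(1)$, and their union has probability $1-o(1)$.

We have proved convergence to $\Delta(b)$ and $\rho(b)$ along a subsequence of every sequence $(T_k,b_k)\to(0,b)$, and hence along every such sequence. Given $b_k\to b$, choose $T_k\to0$ so fast that $M_S$ and $Q$ at $(T_k,b_k)$ are within $1/k$ of $\Delta(b_k)$ and $\rho(b_k)$. It follows that $\Delta(b_k)\to\Delta(b)$ and $\rho(b_k)\to\rho(b)$. This proves continuity, and the uniformity in Eq. (6) follows by compactness. ∎

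### C. The two ends of the window

We turn to Theorem 2. A *slot* is a block one plaquette wide and $\theta\nu$ rows high. Here $1/\theta$ is a large integer, and we take $p$ to be a multiple of it. A slot is *perfect* if it is empty (for $b>0$) or consists of vertical pairs (for $b<0$).

Consider an imperfect slot without defects. If both of its columns are constant, there are at most two possibilities, each of weight $e^{-|b_k|\epsilon\theta\nu/2}$. Otherwise one of the two columns changes, and after reflection every second column changes in each layer of slots. Each change costs at most $\epsilon$, so the weight per two slots is at most $e^{\epsilon\theta\nu}(e^{\epsilon\theta\nu}-1)\le4\theta$. Both in the full model and in the rod gas,
$$z(\text{imperfect slot without defects})\le\zeta\equiv2e^{-|b|\theta/3}+4\sqrt\theta .\tag{18}$$
By choosing first $\theta$ and then $b_0$, we make $\zeta$ as small as needed for $|b|\ge b_0$, independently of $\kappa$.

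*Stripes.* For $b\le-b_0$, adjacent perfect slots are monochromatic and have the same color. The Peierls argument in the rod gas gives $\langle\sigma_u\sigma_v\rangle\ge1-C\zeta$ for all $u,v$. By Eq. (7), the average color of a large square has absolute value at most $\Delta+o(1)$ in probability. Hence $\Delta\ge3/4$ for small $\zeta$, and Theorem 1 gives part (i).

*Nematic phase.* Let $b\ge b_0$, and fix $R$ and then $k$ large. Let $P$ be an infinite volume limit of the torus measures. The existence of an infinite cluster of regular vertical cells is a tail event $\mathcal V_\infty$. By Eq. (16) and the Peierls argument, $P(\mathcal V_\infty)\ge\frac12-o(1)>\frac13$.

Take two independent samples of $P$. Call a cell bad if it is irregular in either sample. Call it bad also if it is vertical in both but its annulus has no surrounding circuit of sites empty in both. In the latter case its square contains a chain of $R$ distinct touching slots, each imperfect and without defects in one of the samples. Equations (1) and (18) give a factor at most $CR^2(16\zeta)^R$ for each such cell in a family with disjoint squares. Bad cells are therefore $o(1)$-rare.

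Consequently, when both samples lie in $\mathcal V_\infty$, every bounded set is almost surely surrounded by a circuit on which they agree. Van den Berg's criterion [17] states that two Gibbs measures of the same Markov field coincide if independent samples almost surely have no infinite path of disagreement. Apply it to $P_V=P(\,\cdot\,|\mathcal V_\infty)$ and to $P_V$ conditioned on any tail event of positive probability. It shows that $P_V$ is extremal.

Every image of $P_V$ under a lattice symmetry has the same weight in $P$, and this weight exceeds $1/3$. There are thus at most two distinct images. By the calculation leading to Eq. (17), the translates of $P_V$ have $O_o<0$, while the rotated state $P_H$ has $O_o>0$. Hence $P_V$ and $P_H$ are translation invariant.

Suppose that these two states do not exhaust $P$. The normalized remainder $P'$ is invariant under lattice symmetries and satisfies $P'\le AP$ for some constant $A$.

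Let $E$ be a local event such that any $j$ of a family of well separated translates occur together with $P$-probability at most $z^j$. Let $f$ be the fraction that occur among $J$ of these translates. Then
$$P'(E)^j\le\langle f^j\rangle_{P'}\le A\,(z^j+j^2/J).$$
Letting $J\to\infty$ and then $j\to\infty$ gives $P'(E)\le z$. So the rarity of irregular cells and Eq. (16) also hold for $P'$. They give $P'(\mathcal V_\infty)>1/3$, which contradicts the definition of $P'$.

Therefore $P=(P_V+P_H)/2$. Both states are translation invariant and mixing, so staggered averages over large boxes vanish and $M_S=0$. Theorem 1 gives $Q>0$. Since the sequence $(T_k,b_k)$ was arbitrary, the temperature threshold is uniform for $b_0\le b\le B$. ∎

## VII. Conclusions

For every $\kappa>1/2$ and sufficiently low temperature, the J₁-J₂ model passes from stripes to a nematic phase within a distance of order $Te^{-2|J_1|/T}$ from the saturation field. As $T\to0$, its equation of state in this window becomes that of the hard boson chain: $M_S=\Delta(b)$ and $Q=1-M_F=\rho(b)$. These functions are continuous, so a discontinuity of the kind found in the CVM cannot survive in the low temperature limit.

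The proof does not exclude a weak first order transition at fixed $T>0$ whose jumps vanish as $T\to0$. Nor does it show that the chain has a single critical point, or determine its exponents. The value $b\simeq-1.308$ and the Ising character of that point remain numerical results [12,13]. The transition from the nematic to the isotropic phase lies outside the window studied here.

## References

[1] S. Jin, A. Sen, W. Guo and A. W. Sandvik, Phys. Rev. B **87**, 144406 (2013).

[2] S. Morita, arXiv:2611.41082.

[3] A. I. Guerrero, D. A. Stariolo and N. G. Almarza, Phys. Rev. E **91**, 052123 (2015); arXiv:1501.04023.

[4] A. I. Guerrero and D. A. Stariolo, arXiv:1507.04805.

[5] O. J. Heilmann and E. H. Lieb, J. Stat. Phys. **20**, 679 (1979).

[6] I. Jauslin and E. H. Lieb, Commun. Math. Phys. **363**, 955 (2018).

[7] Q. He, arXiv:2511.23437.

[8] M. Disertori and A. Giuliani, Commun. Math. Phys. **323**, 143 (2013).

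[9] D. Hadas and R. Peled, *Columnar order in random packings of 2×2 squares on the square lattice*, arXiv:2206.01276.

[10] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. **349**, 47 (2017).

[11] H. Duminil-Copin and V. Tassion, arXiv:1901.08294.

[12] S. Sachdev, K. Sengupta and S. M. Girvin, Phys. Rev. B **66**, 075128 (2002).

[13] P. Fendley, K. Sengupta and S. Sachdev, Phys. Rev. B **69**, 075106 (2004).

[14] V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields **153**, 511 (2012).

[15] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, in *Methods of Contemporary Mathematical Statistical Physics*, Lecture Notes in Mathematics **1970** (Springer, 2009).

[16] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete **43**, 183 (1978).

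[17] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
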